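\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\renewcommand{\P}{{\rm P}}
\newcommand{\E}{{\rm E}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tn}{\mathsf{T}_n}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cvloi}{\ \xrightarrow[n\to\infty]{(d)}\ }
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title{Burnt and fireproof vertices in large recursive trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edges of a tree are examined in random order. Each is ignited with probability $p$ and made fireproof otherwise, and a fire spreads until it meets fireproof edges. For a uniform random recursive tree with $n$ vertices, we show that at least $j$ vertices escape the fires with probability $(1-p)^{j/(\ln(1+L)+O(1))}$, where $L$ is explicit and the error is bounded uniformly in $n$, $p$ and $j$. This formula contains the known limit laws for the number of fireproof vertices and describes both of its tails. It also settles a question of Marzouk on the supercritical regime: when there are many fires, the number of burnt vertices has no affine scaling limit, but its logarithm has a Fr\'echet limit. We extend the limit laws to a general class of trees, which includes binary search trees and preferential attachment trees.
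\end{abstract}

\section{Introduction}

Let $T$ be a tree with $n$ vertices and let $p\in(0,1)$. We go through the edges of $T$ in a uniform random order, skipping those which have already burnt. With probability $1-p$, the current edge becomes fireproof. With probability $p$ it is ignited, and every edge which can be reached from it without using a fireproof edge burns with it; these edges form a \emph{burnt subtree}. At the end, a vertex is \emph{burnt} if it lies in a burnt subtree and \emph{fireproof} otherwise. We write $I_n$ for the number of fireproof vertices and $B_n=n-I_n$.

These dynamics are due to Bertoin \cite{Be12}, who found a phase transition on Cayley trees; see also \cite{MaC}. Marzouk \cite{Ma} treated the random recursive tree $\tn$, in which each vertex $i=2,\dots,n$ is joined to an independent uniform element of $\{1,\dots,i-1\}$. Let $p=p_n$ and let $\Ex$ be a standard exponential variable. He proved that $I_n/n$ converges in law to $1$, to $1\wedge(\Ex/c)$ or to $0$, according as $np_n/\ln n$ tends to $0$ (supercritical regime), to $c\in(0,\infty)$ (critical regime) or to $\infty$ (subcritical regime). In the last case he obtained the finer result
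\begin{equation}\label{eq:Ma}
\frac{p_n}{\ln(1/p_n)}\,I_n\cvloi\Ex\qquad\text{when}\quad \frac{\ln n}{n}\ll p_n\ll1,
\end{equation}
and he asked whether $B_n$, suitably rescaled, converges in law in the supercritical regime. Berzunza \cite{Bz} later found the scaling limit of the cut-tree for many trees of small height. Together with the general criteria of \cite[Section 2.1]{Ma}, this identifies the limit of $I_n/n$ for those trees. We know of no extension of \eqref{eq:Ma}, and of no answer to the question.

Our main result estimates the whole distribution function of $I_n$, with no restriction on the parameters. Put $\psi(y)=y\ln^2(\ex+y)$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. For $n\ge2$, $0<p<1$ and $1\le j\le n$, set
\[
L=\min\Big\{j,\ n-j,\ \psi\Big(\frac{n-j}{np}\Big)\Big\}.
\]
Then the fire dynamics on $\tn$ satisfy
\[
\P(I_n\ge j)=(1-p)^{j/\Lambda},\qquad\text{where}\quad \Lambda\ge\tfrac12\quad\text{and}\quad|\Lambda-\ln(1+L)|\le C.
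\]
\end{thm}

Informally, a fireproof edge cuts off a piece of size $i$ with probability about $i^{-2}$. The pieces smaller than $L$ thus bring about $\ln L$ vertices per step, and one must survive $j/\ln L$ steps to collect $j$ of them.

Let us list some special cases, obtained by substitution. In the subcritical regime we recover \eqref{eq:Ma} together with its second-order term: for fixed $x>0$,
\[
\ln\P\Big(\frac{p_n}{\ln(1/p_n)}I_n\ge x\Big)=-x+\frac{x\ln\ln(1/p_n)+O(1)}{\ln(1/p_n)}.
\]
In the supercritical regime we get the missing limit law: for fixed $x>0$,
\[
\ln\P\big(B_n\le\ex^{xnp_n}\big)=-\frac1x+O\Big(\frac1{np_n}\Big)\qquad\text{when}\quad\frac1n\ll p_n\ll\frac{\ln n}n.
\]
Rare events are covered too. For fixed $x\in(0,1)$, we have $\P(I_n<xn)\sim xnp_n/\ln n$ in the supercritical regime, and $\ln\P(I_n\ge xn)\sim-xnp_n/\ln(1/p_n)$ in the subcritical regime.

We next show that the limit laws depend very little on the tree. Let $T_n$ be a random rooted tree with $n$ vertices. Denote by $\sigma(w)$ the number of descendants of a vertex $w$, and by $h_m(v)$ the number of ancestors $w$ of $v$, other than the root, with $\sigma(w)\le m$. A vertex counts as its own ancestor and descendant. For a uniform vertex $X_n$ of $T_n$, put $h_{n,m}=1\vee h_m(X_n)$. Our hypothesis is that, for some non-decreasing, unbounded and slowly varying function $\ell:[0,\infty)\to[1,\infty)$,
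\begin{equation}\label{F}\tag{$F$}
\lim_{m\to\infty}\ \sup_{n\ge m}\ \E\bigg[\Big(\frac{h_{n,m}}{\ell(m)}-\frac{\ell(m)}{h_{n,m}}\Big)^2\bigg]=0.
\end{equation}
We check in Section \ref{sec:split} that \eqref{F} holds with $\ell(x)\sim\mu^{-1}\ln x$ for a large family of split trees. For instance, $\mu=1$ for recursive trees, $\mu=1/2$ for binary search trees and $\mu=2$ for standard preferential attachment trees.

\begin{thm}\label{thm:gen}
Assume \eqref{F}. For all $p_n\in(0,1)$ and all integers $j_n$ such that $j_n\wedge(n-j_n)\to\infty$,
\[
\P(I_n\ge j_n)=\exp\bigg(-\frac{p_nj_n}{\ell(j_n\wedge(n-j_n))}\bigg)+o(1).
\]
\end{thm}

Taking $j_n$ to be the integer part of $x\ln(1/p_n)/(\mu p_n)$, of $xn$ and of $n-\ex^{x\mu np_n}$ gives the three regimes.

\begin{cor}\label{cor}
Assume \eqref{F} with $\ell(x)\sim\mu^{-1}\ln x$.
\begin{enumerate}
\item If $\ln n/n\ll p_n\ll1$, then $\mu p_nI_n/\ln(1/p_n)$ converges in law to $\Ex$.
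\item If $p_n\sim c\ln n/n$ with $c>0$, then $I_n/n$ converges in law to $1\wedge(\Ex/(\mu c))$.
\item If $1/n\ll p_n\ll\ln n/n$, then $\ln(1+B_n)/(\mu np_n)$ converges in law to $1/\Ex$.
\end{enumerate}
\end{cor}

For the classical examples, (ii) already follows from \cite{Ma,Bz}. Our last theorem explains the logarithm in (iii). Let $b^\downarrow_{n,1}\ge b^\downarrow_{n,2}\ge\dots$ be the sizes of the burnt subtrees, completed by zeros, and let $\gamma_1<\gamma_2<\dots$ be the atoms of a Poisson process of unit rate on $(0,\infty)$.

\begin{thm}\label{thm:burnt}
Assume \eqref{F} and $1\ll np_n\ll\ell(n)$. Then for every $i\ge1$,
\[
\bigg(\frac{np_n}{\ell(b^\downarrow_{n,1})},\dots,\frac{np_n}{\ell(b^\downarrow_{n,i})}\bigg)\cvloi(\gamma_1,\dots,\gamma_i),
\]
and $b^\downarrow_{n,1}/B_n\to1$ in probability. There are no sequences $a_n>0$ and $c_n\in\mathbb R$ for which $(B_n-c_n)/a_n$ converges in law to a non-constant real random variable.
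\end{thm}

So Marzouk's question has a negative answer as soon as $np_n\to\infty$. When $np_n$ has a finite limit, $B_n$ converges on $\tn$ without rescaling (Proposition \ref{pro:finite}). This is the behaviour that Darling \cite{Da} described for sums of i.i.d.\ variables with a slowly varying tail. A logarithmic scale already appears in \cite[Theorem 3]{Ma}, for the first few fires in the critical regime.

We do not identify the bounded term in Theorem \ref{thm:main}, and we do not prove large deviation estimates for general trees.

The model is closely related to the isolation of vertices by random cuts, studied on recursive trees in \cite{MM,IM,KP,Be15}. From that theory we use only the splitting property of Meir and Moon \cite{MM}. In particular, we do not need the random walk coupling of Iksanov and M\"ohle \cite{IM}, which underlies the original proof of \eqref{eq:Ma}. For general trees we follow the percolation approach of \cite{Be13,Bz}, applied here at all scales $m\le n$.

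The plan is the following. In Section \ref{sec:perc} we prove Theorem \ref{thm:gen}, apply it to split trees and recall the splitting property. Theorem \ref{thm:main} is proved in Section \ref{sec:tail}, which uses only that property. Section \ref{sec:burnt} deals with the burnt subtrees. We often omit the index $n$, and we set
\[
\kappa=\frac p{1-p},\qquad q=-\ln(1-p).
\]

\section{Percolation and fires}\label{sec:perc}

\subsection{General results}

We use a variant of the continuous-time construction in \cite[Section 5]{Ma}. The edges of $T_n$ are cut at independent standard exponential times. The components formed by the uncut edges at time $t$ are called \emph{clusters}. Until it is cut, each edge receives \emph{sparks} at rate $\kappa$. The \emph{size} of a spark is the number of vertices of the cluster on which it falls.

The first events on the different edges occur in uniform random order, and each is a spark with probability $p$, independently. We therefore recover the fire dynamics: the burnt subtrees are the maximal clusters hit by a spark. In particular, $I_n$ is stochastically non-increasing in $p$. Given the tree and the cutting times, the sparks form a Poisson process.

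Let $e_w$ be the edge from $w$ to its parent. A vertex $v$ is \emph{$m$-detached} at time $t$ if $e_w$ has been cut for one of the $h_m(v)$ ancestors $w$ with $\sigma(w)\le m$. The cluster of $v$ then has at most $m$ vertices. An edge $e_v$ is \emph{$m$-exposed} if it is uncut and $v$ is not $m$-detached. Thus a spark of size larger than $m$ always falls on an $m$-exposed edge. We shall need the following quantities:
\begin{itemize}
\item $D_m(t)$ is the number of $m$-detached vertices at time $t$;
\item $K_m(t)$ is the number of edges $e_w$ with $\sigma(w)>m$ that are cut by time $t$;
\item $N_m(t)$ is the number of edges in clusters with more than $m$ vertices at time $t$;
\item $Q_m$ is the sum of the sizes of all sparks of size at most $m$. We let $Q_m(t)$ be the same sum restricted to the sparks, at any time, on edges $e_v$ such that $v$ is $m$-detached at time $t$.
\end{itemize}

Assume \eqref{F} throughout this subsection, where constants may depend on the sequence $(T_n)$. Since $|x-1|$ and $|x^{-1}-1|$ are at most $|x-x^{-1}|$, both $h_{n,m}/\ell(m)$ and its inverse tend to $1$ in $L^2$ as $m\to\infty$, uniformly in $n\ge m$. As $1\le h_{n,m}\le m$, they are bounded in $L^2$ over all $n\ge m\ge1$. We also use Potter's bound \cite[Theorem 1.5.6]{BGT}: $\ell(y)\le C\ell(x)\sqrt{y/x}$ for $y\ge x\ge1$.

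\begin{lem}\label{lem:moments}
For $1\le m\le n$ and $t>0$, the mean number of $m$-exposed edges at time $t$ is at most $n\E[\ex^{-th_{n,m}}]$, and
\[
\E[K_m(t)]\le\frac{Ctn\ell(m)}m,\qquad \E[Q_m]\le\frac{C\kappa nm}{\ell(m)},\qquad \E[Q_m(t)]\le C\kappa ntm.
\]
\end{lem}

\begin{proof}
Given $T_n$, the edge $e_v$ is $m$-exposed at time $t$ with probability $\ex^{-t(1\vee h_m(v))}$. This gives the first claim.

The sum of $\sigma(w)$ over the non-root vertices with $\sigma(w)\le M$ equals $\sum_vh_M(v)$, whose mean is at most $Cn\ell(M)$. So the mean number of those with $2^im<\sigma(w)\le2^{i+1}m$ is at most $Cn\ell(2^{i+1}m)/(2^im)$. Summing over $i\ge0$ with Potter's bound gives the estimate on $K_m(t)$.

A spark of size $z\in[2,m]$ falls on an edge which is $i$-exposed for $i=1,\dots,z-1$, and $z\le2(z-1)$. Hence
\[
\E[Q_m]\le2\kappa n\sum_{i=1}^{m-1}\E[1/h_{n,i}]\le C\kappa n\sum_{i=1}^{m-1}\frac1{\ell(i)}\le\frac{C'\kappa nm}{\ell(m)}.
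\]
Finally, given $T_n$, the event that $v$ is $m$-detached at time $t$ is decreasing in the cutting times, and the event that $e_v$ is $i$-exposed at time $s$ is increasing. By Harris' inequality, both occur with probability at most $th_m(v)\ex^{-s(1\vee h_i(v))}$. Integrating over $s$ and using the Cauchy--Schwarz inequality, we get
\[
\E[Q_m(t)]\le2\kappa nt\sum_{i=1}^{m-1}\E[h_{n,m}/h_{n,i}]\le C\kappa nt\sum_{i=1}^{m-1}\frac{\ell(m)}{\ell(i)}\le C'\kappa ntm.\qedhere
\]
\end{proof}

In the next two lemmas, $m$, $M$, $j$ and $k$ depend on $n$.

\begin{lem}\label{lem:conc}
Suppose that $m\le M\le n$, $m\to\infty$, $m=o(j)$ and $\ell(m)\sim\ell(M)\sim\ell_n$. For every fixed $u>0$, uniformly for $t\le uj/(n\ell_n)$,
\[
\E\big|D_M(t)-n(1-\ex^{-t\ell_n})\big|=o(j).
\]
\end{lem}

\begin{proof}
We have $\E[D_M(t)\mid T_n]=\sum_v(1-\ex^{-th_M(v)})$. Its $L^1$ distance to $n(1-\ex^{-t\ell_n})$ is at most $nt\,\E|h_M(X_n)-\ell_n|=o(j)$. The same holds with $m$ in place of $M$. Since $D_m\le D_M$, it follows that $\E|D_M(t)-D_m(t)|=o(j)$.

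Given $T_n$, the events that $v$ and $v'$ are $m$-detached are independent, unless $v$ and $v'$ have a common ancestor $w$ with $\sigma(w)\le m$. For each $v$ there are at most $m$ such vertices $v'$. So $\mathrm{Var}(D_m(t)\mid T_n)\le m\,\E[D_m(t)\mid T_n]$, and the mean of this bound is $O(mj)=o(j^2)$.
\end{proof}

\begin{lem}\label{lem:large}
If $k\to\infty$ and $k=o(n)$, then $n^{-1}\ell(k)\int_0^\infty N_k(t)\dd t\to1$ in probability.
\end{lem}

\begin{proof}
By Lemma \ref{lem:moments}, the mean of this variable is at most $\E[\ell(k)/h_{n,k}]\to1$. So a lower bound in probability suffices. By slow variation, there is $M\le n$ with $k=o(M)$ and $\ell(M)\sim\ell(k)$. The vertices which are not $M$-detached lie in at most $1+K_M(t)$ clusters. Therefore
\[
N_k(t)\ge(1-1/k)\big(n-D_M(t)-k(1+K_M(t))\big).
\]
Fix $u>0$, and apply Lemma \ref{lem:moments}, and Lemma \ref{lem:conc} with $m=k$ and $j=n$. Uniformly for $t\le u/\ell(k)$, the right-hand side is within $o(n)$ of $n\ex^{-t\ell(k)}$ in $L^1$. Our variable is thus at least $1-\ex^{-u}-o(1)$ in probability, and $u$ is arbitrary.
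\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Put $k=n-j$ and $\ell_n=\ell(j\wedge k)$, so that $\ell_n=o(j)$. Along a subsequence, we may assume that $j/n\to\alpha\in[0,1]$ and $pj/\ell_n\to x\in[0,\infty]$. By monotonicity in $p$, it is enough to treat $0<x<\infty$. Then $\kappa\sim p$, and we must show that $\P(I_n\ge j)\to\ex^{-x}$.

Choose $m\to\infty$ with $m=o(j\wedge k)$ and $\ell(m)\sim\ell_n$. Let $\mathcal A(t)$ be the event that no spark falls on an $m$-exposed edge before time $t$. If $t=\infty$ or $t=O(1/\ell_n)$, then Jensen's inequality, Lemma \ref{lem:moments} and \eqref{F} give
\begin{equation}\label{eq:nospark}
-\ln\P(\mathcal A(t))\le\kappa n\int_0^t\E[\ex^{-sh_{n,m}}]\dd s\sim\frac{\kappa n}{\ell_n}(1-\ex^{-t\ell_n}).
\end{equation}

\emph{Case $\alpha=1$.} Here $\kappa n/\ell_n\to x$. If $B_n\le k$, then no spark has size larger than $k$. By Lemma \ref{lem:large}, the latter event has probability $\E[\exp(-\kappa\int_0^\infty N_k(t)\dd t)]\to\ex^{-x}$. Conversely, $\P(\mathcal A(\infty))\ge\ex^{-x}-o(1)$ by \eqref{eq:nospark}. On that event $B_n\le Q_m$, and $\E[Q_m]=O(m)=o(k)$.

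\emph{Case $\alpha<1$.} Fix a small $\eps>0$ and define $t_\pm$ by $n(1-\ex^{-t_\pm\ell_n})=(1\pm\eps)j$. Then $t_\pm=O(j/(n\ell_n))$. By \eqref{eq:nospark}, $\P(\mathcal A(t_+))\ge\ex^{-(1+\eps)x}-o(1)$. On this event, any spark that burns a vertex which is $m$-detached at time $t_+$ is counted in $Q_m(t_+)$, whether it falls before or after $t_+$. Thus $I_n\ge D_m(t_+)-Q_m(t_+)$. Now $D_m(t_+)/j\to1+\eps$ in probability, and $\E[Q_m(t_+)]=O(m)=o(j)$. Hence $\liminf\P(I_n\ge j)\ge\ex^{-(1+\eps)x}$.

For the upper bound, take $M=n$ if $\alpha>0$. If $\alpha=0$, take $M\le n$ with $j=o(M)$ and $\ell(M)\sim\ell_n$. In both cases $K_M(t_-)=0$ with high probability: this is trivial in the first case, and the mean is $O(j/M)$ in the second. On this event, the cluster of the root has $n-D_M(s)$ vertices at each time $s\le t_-$. By Lemma \ref{lem:conc}, the conditional mean number of sparks that it receives before $t_-$ satisfies
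\[
\kappa\int_0^{t_-}(n-1-D_M(s))\dd s\longrightarrow(1-\eps)x\qquad\text{in probability.}
\]
If it receives one, then $I_n\le D_M(t_-)$, which is less than $j$ with high probability. So $\limsup\P(I_n\ge j)\le\ex^{-(1-\eps)x}$. It remains to let $\eps\to0$.
\end{proof}

\begin{rem}
The term $\ell(m)/h_{n,m}$ in \eqref{F} has a counterpart in condition $(H')$ of \cite{Bz}, and the convergence of $h_{n,m}/\ell(m)$ alone would not suffice. Indeed, attach $n/\sqrt{\ln n}$ extra leaves to the root of a recursive tree, which does not affect that convergence. If $np_n=(\ln n)^{3/4}$, then with high probability a positive fraction of these leaves burn. The conclusion of Corollary \ref{cor}(iii) then fails.
\end{rem}

\subsection{The case of split trees}\label{sec:split}

We consider Devroye's split trees \cite{De} in the form used by Janson \cite{Ja}. Fix the law of a random probability vector $(P_i)$, finite or infinite. To build $T_n$, place one vertex at the root and sample $(P_i)$. Send each of the other $n-1$ vertices independently to the $i$-th subtree with probability $P_i$, and repeat independently in each non-empty subtree. Let $W$ be a size-biased pick from $(P_i)$.

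\begin{pro}
Suppose that $\P(W<1)>0$ and $\E[W^{-\delta}]<\infty$ for some $\delta\in(0,1)$. Then \eqref{F} holds with $\ell(x)\sim\mu^{-1}\ln x$, where $\mu=\E[-\ln W]$.
\end{pro}

The moment condition always holds for a vector of bounded length $d$, since then $\P(W\le x)\le dx$. By \cite[Theorem 1.5 and Section 4]{Ja}, the preferential attachment tree with weights $\chi\cdot\text{outdegree}+\rho$, where $\rho>0$ and $\chi+\rho>0$, is a split tree in which $W$ has the beta$(\rho/(\chi+\rho),1)$ law. For it, $\mu=(\chi+\rho)/\rho$. This gives the three examples of the introduction.

\begin{proof}
Let $S_0=n,S_1,\dots$ be the values of $\sigma$ along the path from the root to $X_n$, continued by $1$'s. This is a Markov chain which decreases strictly until it reaches $1$. From $s\ge2$ it jumps to a state $S'$, equal to $1$ with probability $1/s$ and to $1+\mathrm{Bin}(s-2,W)$ otherwise. Hence $S'/s\to W$ in law as $s\to\infty$. Since $\E[(1+\mathrm{Bin}(s-2,w))^{-1}]\le((s-1)w)^{-1}$, Jensen's inequality shows that $\E[(s/S')^\delta]\le C$.

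Fix a small $\eps>0$. We can choose $\theta\in(0,\delta)$, and then $s_0$, so that for $s>s_0$,
\begin{equation}\label{eq:drift}
\E[(S'/s)^\theta]\le\ex^{-(1-\eps)\mu\theta},\qquad\E[(s/S')^\theta]\le\ex^{(1+\eps)\mu\theta}.
\end{equation}
Let $m>s_0$, let $\tau$ be the first time with $S_\tau\le m$, and let $V$ be the number of further steps needed to enter $[1,s_0]$. Then $|h_{n,m}-V|\le s_0+1$. The supermartingales given by \eqref{eq:drift} yield
\[
\P(V>i)\le m^\theta\ex^{-(1-\eps)\mu\theta i},\qquad
\P(V\le i,\ S_\tau\ge m^{1-\eps})\le s_0^\theta\, m^{-(1-\eps)\theta}\ex^{(1+\eps)\mu\theta i}.
\]
The first inequality in \eqref{eq:drift} also shows that the mean time spent in $(2^im,2^{i+1}m]$ is bounded uniformly in $i\ge0$ and $n$. From a state in that interval, the chain jumps below $m^{1-\eps}$ with probability at most $C(2^im^\eps)^{-\delta}$. Thus $\P(S_\tau<m^{1-\eps})=O(m^{-\eps\delta})$.

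Consequently, uniformly in $n\ge m$, the positive part of $V-\ln m/((1-\eps)\mu)$ is bounded in $L^2$, and $\P(V\le(1-3\eps)\mu^{-1}\ln m)=O(m^{-c})$ for some $c>0$. As $h_{n,m}\ge1$ and $\eps$ is arbitrary, \eqref{F} follows.
\end{proof}

\subsection{The splitting property of recursive trees}

Remove a uniform edge from $\mathsf T_m$, with $m\ge2$, and let $J$ be the size of the part which does not contain the root. Meir and Moon \cite{MM} (see also \cite[Proposition 1]{BB}) proved that
\begin{equation}\label{eq:J}
\P(J=i)=\frac m{(m-1)\,i(i+1)},\qquad1\le i\le m-1.
\end{equation}
They also proved that, given $J$, the two parts are independent random recursive trees after increasing relabelling. Let $R=J\wedge(m-J)$. For the dynamics on recursive trees with a fixed $p$, we thus have $I_1=1$ and
\begin{equation}\label{eq:rec}
I_m\overset{(d)}=\begin{cases}0&\text{with probability }p,\\ I'_R+I''_{m-R}&\text{with probability }1-p,\end{cases}
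\end{equation}
where the primes denote independent copies, independent of $R$.

For $1\le i\le m/2$, we have $\P(R\ge i)=\frac m{m-1}(\frac1i-\frac1{m-i+1})$, which lies between $\frac1i-\frac2m$ and $\frac1i$. Write $H_z=\sum_{1\le i\le z}1/i$. Summing these bounds, and using $R\ge1$, we get
\begin{equation}\label{eq:R}
\E[R\wedge z]\le H_z,\qquad\E[R]\ge\max\{\ln m-2,\ \tfrac13\ln m\},\qquad\E[R^{3/2}]\le\tfrac52\sqrt m .
\end{equation}

\section{Distribution of the number of fireproof vertices}\label{sec:tail}

In this section the tree is $\tn$, we put $k=n-j$, and all constants are absolute. Since $(1-p)^{n-1}\le\P(I_n\ge j)\le1-p$, the identity in Theorem \ref{thm:main} defines a number $\Lambda\in(0,\infty)$. We bound it from above and then from below.

\subsection{The upper bound}

Truncated geometric variables almost solve \eqref{eq:rec}. We compare $I_n$ with them through the translates of one test function.

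\begin{lem}\label{lem:comp}
Let $\Gamma\ge1$, and let $\omega$ be a non-negative function on $\{0,\dots,n-1\}$ with $\omega(j-1)\ge1$. Suppose that for all integers $u\ge0$ and $m\ge2$ with $u+m\le n$,
\begin{equation}\label{eq:omega}
\sum_{z=0}^{m-1}\omega(u+z)\big(H_{z\wedge(m-z)}-\Gamma\big)\le0.
\end{equation}
Then $\P(I_n\ge j)\le(1-p)^{(j-1)/\Gamma}\sum_z\omega(z)$.
\end{lem}

\begin{proof}
Put $b=\kappa/\Gamma$ and $\rho=1/(1+b)$. Let $Y_m$ take values in $\{1,\dots,m\}$, with $\P(Y_m>z)=\rho^z$ for $0\le z<m$. We claim that for independent variables $Y_r$ and $Y_s'$ with $r+s=m$,
\begin{equation}\label{eq:conv}
\P(Y_r+Y'_s>z)=\rho^z\big(1+b\min\{z,m-z,r,s\}\big),\qquad0\le z<m.
\end{equation}
This is clear for $z=0$. For $z\ge1$, let $c$ denote the minimum. The event $Y_r\ge z\wedge r$ contributes $\rho^{z-1}$ to the probability. Each of the $c-1$ values of $Y_r$ in $[1\vee(z-s+1),\,z\wedge r)$ contributes $(1-\rho)\rho^{z-1}$, and smaller values contribute nothing. The total is $\rho^z(1+bc)$, as claimed.

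Let $\tilde Y_m$ equal $0$ with probability $p$ and $Y_R+Y'_{m-R}$ otherwise. By \eqref{eq:conv}, \eqref{eq:R} and the identity $(1-p)b=p/\Gamma$,
\[
\P(\tilde Y_m>z)-\P(Y_m>z)\le\frac p\Gamma\,\rho^z\big(H_{z\wedge(m-z)}-\Gamma\big).
\]
Set $\varphi(x)=\sum_{0\le z<x}\omega(z)\rho^{-z}$. Multiplying by $\omega(u+z)\rho^{-u-z}$ and summing over $z$, we deduce from \eqref{eq:omega} that $\E[\varphi(u+\tilde Y_m)]\le\E[\varphi(u+Y_m)]$.

We now show by induction on $m$ that $\E[\varphi(u+I_m)]\le\E[\varphi(u+Y_m)]$ for all $0\le u\le n-m$. For $m=1$, we have $I_1=Y_1=1$. For $m\ge2$, use \eqref{eq:rec}. Condition on $R$ and $I''_{m-R}$ to replace $I'_R$ by $Y_R$, and then on $R$ and $Y_R$ to replace $I''_{m-R}$ by $Y'_{m-R}$. This gives $\E[\varphi(u+I_m)]\le\E[\varphi(u+\tilde Y_m)]$ and completes the induction.

For $m=n$ and $u=0$, we obtain $\sum_z\omega(z)\rho^{-z}\P(I_n>z)\le\sum_z\omega(z)$. Keep only the term $z=j-1$ on the left. Finally, $\rho\le(1-p)^{1/\Gamma}$, because $(1+\kappa/\Gamma)^\Gamma\ge1+\kappa$.
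\end{proof}

\begin{pro}\label{pro:upper}
Let $d=j\wedge(k+1)$. For every integer $1\le M\le d$,
\[
\P(I_n\ge j)\le(1-p)^{(j-1)/H_d}\qquad\text{and}\qquad\P(I_n\ge j)\le\ex^{2d/M}(1-p)^{(j-1)/(H_M+3)}.
\]
\end{pro}

\begin{proof}
For the first bound, let $\Gamma=H_d$ and let $\omega$ be the indicator of $\{j-1\}$. If $u+z=j-1$ and $u+m\le n$, then $z\le j$ and $m-z\le k+1$. So \eqref{eq:omega} holds.

For the second bound, take $\Gamma=H_M+3$ and
\[
\omega=\mathbf 1_{\{j-1\}}+\omega_1,\qquad\omega_1(z)=\frac1M\,\ex^{\pm(z-j+1)/M},
\]
with the sign $+$ if $d=k+1$ and the sign $-$ otherwise. Comparison with an integral gives $\sum_z\omega(z)\le1+\ex^{d/M}\le\ex^{2d/M}$.

To check \eqref{eq:omega}, fix $u$ and $m$. Put $\delta(z)=m-z$ for the sign $+$ and $\delta(z)=z$ for the sign $-$. Since $H_i\le H_M+i/M$, we have
\[
H_{z\wedge(m-z)}-\Gamma\le\delta(z)/M-3.
\]
The weights $\omega_1(u+z)$ are proportional to $\ex^{-\delta(z)/M}$, so the weighted average of $\delta$ is at most $(1-\ex^{-1/M})^{-1}\le2M$. Hence $\omega_1$ contributes at most $-\sum_{z=0}^{m-1}\omega_1(u+z)$ to \eqref{eq:omega}. The indicator contributes only if $z_0=j-1-u$ lies in $\{0,\dots,m-1\}$, and then by at most $\delta(z_0)/M$. In that case, at least $\delta(z_0)$ of the weights $\omega_1(u+z)$ are $1/M$ or more. The total is therefore non-positive.
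\end{proof}

\begin{proof}[Proof of the upper bound on $\Lambda$ in Theorem \ref{thm:main}]
If $j=1$, then $\Lambda\le1$. If $k=0$, then $\Lambda=n/(n-1)\le2$. Suppose that $j\ge2$ and $k\ge1$, and put $y=k/(np)$. Then
\[
d\le\frac{2j(k+1)}{n+1}\le\frac{8(j-1)k}n\le8(j-1)qy.
\]
Let $M=\lceil K(1+\psi(y))\rceil$, where $K$ is a large constant. Since $1+\psi(y)\le(\ex+y)^3$, we have $H_M+4\le(8+\ln(2K))\ln(\ex+y)$. We can thus fix $K$ so that $M\ge16y(H_M+4)^2$ for all $y>0$. If $M\le d$, the second bound of Proposition \ref{pro:upper} gives
\[
-\ln\P(I_n\ge j)\ge q(j-1)\Big(\frac1{H_M+3}-\frac{16y}M\Big)\ge\frac{q(j-1)}{H_M+4}.
\]
If $M>d$, we use the first bound instead. In both cases $\Lambda\le\frac j{j-1}(H_{M\wedge d}+4)$. As $M\wedge d\le j$ and $M\wedge d\le2K(1+L)$, this is at most $\ln(1+L)+C$.
\end{proof}

\subsection{The lower bound}

We now argue by induction on forests. A \emph{forest} $F$ is a finite family of independent random recursive trees with prescribed sizes. We write $|F|$ for its total size and $I(F)$ for its number of fireproof vertices. The inductions are on $2|F|$ minus the number of trees. This quantity decreases when a tree is removed or split in two. We begin with a crude bound.

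\begin{lem}\label{lem:crude}
For every forest $F$ and every integer $0\le x\le|F|$, we have $\P(I(F)\ge x)\ge(1-p)^{2x}$.
\end{lem}

\begin{proof}
Assume that $x\ge1$. If $F$ contains a tree of size $1$, remove it and use the induction hypothesis for $x-1$. Otherwise, apply \eqref{eq:rec} to one of the trees. If it splits, then by \eqref{eq:J} it releases a fireproof singleton with probability at least $1/2$. Hence
\[
\P(I(F)\ge x)\ge(1-p)\,\frac{(1-p)^{2x-2}+(1-p)^{2x}}2\ge(1-p)^{2x}.\qedhere
\]
\end{proof}

The next lemma measures what is gained from a small tree.

\begin{lem}\label{lem:chi}
There is a constant $\eta\in(0,1)$ such that the following holds. Suppose that $\ln\lambda\ge6$, $p\le1/2$, $p\lambda\le\eta\ln^2\lambda$ and $0\le a\le\eta/\lambda$. Put $b=\kappa/(\ln\lambda-3)$. Then for every integer $1\le m\le\lambda$,
\[
\chi_m:=\E\big[\ex^{bI_m-aB_m}\big]\ge1+bm\big(1-\sqrt{m/\lambda}\big).
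\]
\end{lem}

\begin{proof}
Write $w(m)=1-\sqrt{m/\lambda}$ and $f(m)=1+bmw(m)$. We have $\chi_1=\ex^b\ge f(1)$. For $m\ge2$, \eqref{eq:rec} gives $\chi_m=p\ex^{-am}+(1-p)\E[\chi_R\chi_{m-R}]$. By induction, and since $\ex^{-am}\ge1-am$, it suffices to prove that
\begin{equation}\label{eq:goal}
\E[f(R)f(m-R)]-f(m)\ge\kappa\big(bmw(m)+am\big).
\end{equation}
We expand
\[
f(R)f(m-R)-f(m)=\frac b{\sqrt\lambda}\big(m^{3/2}-R^{3/2}-(m-R)^{3/2}\big)+b^2R(m-R)w(R)w(m-R).
\]
The first bracket is at least $R(\sqrt m-\sqrt R)\ge R\sqrt m/4$. Moreover, $w(m-R)\ge w(m)\ge0$ and $(m-R)w(R)\ge m(1-2\sqrt{R/m})$. By \eqref{eq:R}, the left-hand side of \eqref{eq:goal} is therefore at least
\[
\frac b{12}\sqrt{m/\lambda}\,\ln m+b^2mw(m)(\ln m-7).
\]
Put $u=\ln(\lambda/m)\ge0$. As $\kappa=b(\ln\lambda-3)$ and $w(m)\le1$, \eqref{eq:goal} will follow from
\[
\tfrac1{12}\,\ex^{-u/2}\ln m\ge bm(u+4)+am\ln\lambda.
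\]
Our assumptions give $bm\le4\eta\ex^{-u}\ln\lambda$ and $am\le\eta\ex^{-u}$. Also, $\ln\lambda=\ln m+u\le(1+2u)\ln m$. So it is enough that $12\eta\,\ex^{-u/2}(4u+17)(1+2u)\le1$ for all $u\ge0$, which holds for small $\eta$.
\end{proof}

Let $A$ be a large constant and set $g(t)=1/t+A/t^2$ for $t>0$. For integers $x\ge1$ and $k\ge0$, put
\[
L(x,k)=\min\Big\{x,\ k,\ \psi\Big(\frac k{p(x+k)}\Big)\Big\}.
\]
Define $G(x,k)=2\wedge g(\ln L(x,k))$ if $L(x,k)>1$, and $G(x,k)=2$ otherwise. Finally, let $U(x,k)=\ex^{-qxG(x,k)}$.

\begin{pro}\label{pro:lower}
If $A$ is large enough, then every forest with $|F|=x+k$ satisfies $\P(I(F)\ge x)\ge U(x,k)$.
\end{pro}

\begin{proof}
If $G(x,k)=2$, this is Lemma \ref{lem:crude}. Otherwise, write $L=L(x,k)$, $t=\ln L$ and $v=A/t$. Since $g(t)<2$, we have $v<2t$ and $t>\sqrt{A/2}$. Thus $t$ is as large as we wish, by the choice of $A$.

\textsc{Step 1:} We choose the parameters of Lemma \ref{lem:chi}. Let $y=k/(p(x+k))$. From $\psi(y)\ge L$ we get $y\ge L/(4t^2)$. Hence $p\le1/y\le4t^2/L$. In particular, $p\le1/t\le1/2$ and $q\le2p$. Set
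\[
\lambda=\frac{\eta L}{200(1+v)},\qquad a=\frac{24\,q\,g(t)\,x}{tk},\qquad b=\frac\kappa{\ln\lambda-3}.
\]
Then $\ln\lambda\ge t/2\ge6$, and so $p\lambda\le\eta\ln^2\lambda$. Since $qx/k\le2/y\le8t^2/L$, we also have $a\le192(1+v)/L\le\eta/\lambda$. The lemma therefore applies.

We claim furthermore that
\begin{equation}\label{eq:b}
b\le q\,g(t)(1-8/t).
\end{equation}
As $q\ge p$ and $p\le1/t$, it is enough to show that $(1+v)(1-\eps)\ge1$, where
\[
\eps=\frac{c+\ln(1+v)}t,\qquad c=12+\ln(200/\eta).
\]
For large $A$, we have $\eps\le1/2$ because $v<2t$, and $\eps\le v(c/A+1/t)\le v/2$. The first bound suffices when $v\ge1$, and the second when $v\le1$.

\textsc{Step 2:} We show that for all integers $i,\beta\ge0$ with $i+\beta\le\lambda$,
\begin{equation}\label{eq:U}
U(x-i,k-\beta)\ge U(x,k)\,\ex^{bi-a\beta}.
\end{equation}
By concavity of the logarithm, $\psi(\theta y)\ge\theta^3\psi(y)$ for $0\le\theta\le1$. Hence $L(x-i,k-\beta)\ge L\,(1-i/x)(1-\beta/k)^3$. As $\lambda\le(x\wedge k)/200$, this gives
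\[
\ln L(x-i,k-\beta)\ge t-\delta,\qquad\text{where}\quad\delta=2i/x+6\beta/k\le1.
\]
Thus $G(x-i,k-\beta)\le g(t-\delta)\le g(t)(1+4\delta/t)$, and
\[
xG(x,k)-(x-i)G(x-i,k-\beta)\ge g(t)\Big(\big(1-\tfrac8t\big)i-\frac{24x}{tk}\beta\Big).
\]
Multiplying by $q$ and using \eqref{eq:b} proves \eqref{eq:U}.

\textsc{Step 3:} We carry out the induction. Pick a tree of $F$ and let $m$ be its size. If $m\le\lambda$, run the dynamics on this tree and remove it. The remaining forest has size $(x-I_m)+(k-B_m)$. By the induction hypothesis, \eqref{eq:U} and Lemma \ref{lem:chi},
\[
\P(I(F)\ge x)\ge\E[U(x-I_m,k-B_m)]\ge U(x,k)\,\chi_m\ge U(x,k).
\]
If $m>\lambda$, examine the first edge of this tree. With probability $1-p$, the tree splits into parts of sizes $J$ and $m-J$. If $J\le\lambda-1$, we remove the first part as above, and the conditional probability of $\{I(F)\ge x\}$ is at least $U(x,k)\chi_J$. Otherwise we keep both parts, and it is at least $U(x,k)$ by induction. By \eqref{eq:J} and Lemma \ref{lem:chi},
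\[
\frac{\P(I(F)\ge x)}{U(x,k)}\ge(1-p)\bigg(1+b\sum_{1\le i\le\lambda-1}\frac{1-\sqrt{i/\lambda}}{i+1}\bigg)\ge(1-p)\big(1+b(\ln\lambda-3)\big)=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bounds on $\Lambda$ in Theorem \ref{thm:main}]
Apply Proposition \ref{pro:lower} to the single tree $\tn$, with $x=j$. It gives $\Lambda\ge1/G(j,k)\ge1/2$. If $L>1$, it also gives $\Lambda\ge1/g(\ln L)\ge\ln L-A$. Hence $\Lambda\ge\ln(1+L)-A-\ln2$ in all cases.
\end{proof}

\section{On the burnt subtrees in the supercritical regime}\label{sec:burnt}

We return to the construction and notation of Section \ref{sec:perc}.

\begin{proof}[Proof of Theorem \ref{thm:burnt}]
For $x>0$, let $k(x)$ be the largest integer $k$ with $\ell(k)<np/x$. An integer $z$ exceeds $k(x)$ if and only if $np/\ell(z)\le x$. By slow variation, $\ell(k(x))\sim np/x$ and $1\ll k(x)\ll n$, and $k(x')=o(k(x))$ whenever $x'>x$. Note also that $\kappa\sim p$.

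By Lemma \ref{lem:large}, the conditional mean number of sparks of size larger than $k(x)$ tends to $x$ in probability. So these numbers converge jointly, for any finite set of values of $x$, to the counting function of $(\gamma_i)$.

To obtain the first claim, we show that with high probability no spark of size larger than $k=k(x)$ falls inside the cluster of an earlier spark. Fix $\eps\in(0,x)$ and $u>0$. By Lemma \ref{lem:moments}, outside an event of probability at most $\eps+x\ex^{-u}+o(1)$, no spark has size larger than $k(\eps)$, and no spark of size larger than $k$ occurs after time $u/\ell(k)$. Now count the pairs made of a spark with size in $(k,k(\eps)]$ and a later spark which falls inside its cluster before time $u/\ell(k)$. Their mean number is at most
\[
(x+o(1))\,\kappa\,k(\eps)\,\frac u{\ell(k)}=O\Big(\frac{k(\eps)}n\Big)\longrightarrow0.
\]
Letting $\eps\to0$ and $u\to\infty$ proves the first claim.

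Next, let $x<x'$. Suppose that exactly one spark has size larger than $k(x')$, and that its size exceeds $k(x)$. Then $b^\downarrow_{n,1}>k(x)$ and $B_n-b^\downarrow_{n,1}\le Q_{k(x')}$. By Lemma \ref{lem:moments}, $\E[Q_{k(x')}]=O(k(x'))=o(k(x))$. Take the union of these events over $(x,x')=(i\delta,(i+1)\delta)$ with $1\le i\le\lceil\delta^{-2}\rceil$. Its limiting probability is at least $\P(\gamma_1\le1/\delta,\ \gamma_2-\gamma_1>2\delta)$, which tends to $1$ as $\delta\to0$. Hence $b^\downarrow_{n,1}/B_n\to1$ in probability.

Finally, let $\xi_n(u)$ be the quantile of order $u\in(0,1)$ of $B_n$. Theorem \ref{thm:gen} gives $\P(B_n\le k(x))\to\ex^{-x}$ for every $x>0$. It follows that $\xi_n(u')/\xi_n(u)\to\infty$ whenever $u<u'$. So for $u_1<u_2<u_3$,
\[
\frac{\xi_n(u_3)-\xi_n(u_2)}{\xi_n(u_2)-\xi_n(u_1)}\longrightarrow\infty.
\]
This ratio is unchanged by increasing affine maps. Suppose that $(B_n-c_n)/a_n$ had a non-constant limit in law. We could then choose $u_1<u_2<u_3$ to be continuity points of the limiting quantile function, with different values at $u_1$ and $u_2$. The ratio would have a finite limit, a contradiction.
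\end{proof}

We end with the case of a bounded number of fires on $\tn$. Let $\mathrm B$ denote Euler's beta function, and put
\[
\nu(i)=(i-1)\int_1^\infty(1-1/\rho)\,\mathrm B(i,\rho+1)\dd\rho,\qquad i\ge2.
\]

\begin{pro}\label{pro:finite}
If the tree is $\tn$ and $np_n\to c\in[0,\infty)$, then $B_n$ converges in law to the compound Poisson distribution with L\'evy measure $c\nu$.
\end{pro}

\begin{proof}
Let $Z_{n,i}(t)$ be the number of clusters of size $i$ at time $t$, and put $\rho=\ex^t$. When a vertex is added to the tree, it joins the cluster of a uniform vertex with probability $1/\rho$, and it starts a new cluster otherwise. This is Simon's model \cite{Si}. The recursion
\[
\E Z_{n+1,i}=\E Z_{n,i}+\frac{(i-1)\E Z_{n,i-1}-i\,\E Z_{n,i}}{\rho n}+(1-1/\rho)\mathbf 1_{\{i=1\}}
\]
gives $\E Z_{n,i}(t)/n\to(\rho-1)\mathrm B(i,\rho+1)$, by induction on $i$. Changing the parent of one vertex and the cutting time of its edge changes $Z_{n,i}(t)$ by a bounded amount. By the Efron--Stein inequality, the variance is therefore $O(n)$, and the convergence holds in $L^1$.

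Since $(i-1)\E Z_{n,i}(t)\le n\ex^{-t}$, we may integrate over $t$. The conditional mean number of sparks of size $i$, namely $\kappa(i-1)\int_0^\infty Z_{n,i}(t)\dd t$, thus tends to $c\nu(i)$ in probability. By Lemma \ref{lem:moments}, the mean number of sparks of size larger than $k$ is $O(1/\ln k)$, uniformly in $n$. The mean number of pairs made of a spark of size at most $k$ and a later spark inside its cluster is at most $\kappa^2nk$, which tends to $0$. Hence the sizes of the burnt subtrees converge in law to the atoms of a Poisson process with finite intensity $c\nu$, and the claim follows.
\end{proof}

\end{document}
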